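# Sharp local minimax rates for closeness testing, with unequal sample sizes and at every confidence level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam-Weil, Carpentier and Sriperumbudur bounded the local minimax radius of $\ell_1$ closeness testing for equal sample sizes and fixed error probability. Their bounds differ by logarithmic factors and by a constant inside an exponential. The latter can separate them by a power of the sample size. We determine the radius up to constant factors, allowing unequal sample sizes and arbitrarily small error probabilities. One test, which knows nothing about the distributions, attains the radius on all local classes if it is given an arbitrarily small fixed fraction of extra observations.

## 1. Introduction

### 1.1 The problem

We observe $n$ independent draws from $p$ and $m$ independent draws from $q$, two distributions on $\{1,\dots,d\}$ with $d\ge2$. For an error probability $\gamma\in(0,1)$, put
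$$k=\min(n,m),\qquad N=n+m,\qquad r=k/N\le \tfrac12,\qquad L=\log(e/\gamma).$$

Call $[2^{-l},2^{-l+1})$ *level $l$*, and let $\#_l(w)$ count the entries of a vector $w$ in level $l$. Fix a probability vector $\pi$ with $\pi_1\ge\dots\ge\pi_d$. Following [1], let $\mathbf P_\pi$ be the set of probability vectors $q$ such that
$$\tfrac12\#_l(\pi)\le\sum_{j=l-1}^{l+1}\#_j(q)\le\tfrac32\sum_{j=l-2}^{l+2}\#_j(\pi)\qquad\text{for all }l\in\mathbb Z .$$
We test
$$H_0:\ p=q\in\mathbf P_\pi\qquad\text{against}\qquad H_1(\rho):\ q\in\mathbf P_\pi,\ \|p-q\|_1\ge\rho .$$
The risk of a possibly randomized test is the sum of its maximal type I and type II error probabilities. The *local minimax radius* $\rho^*=\rho^*(\pi;n,m,\gamma)$ is the infimum of the $\rho$ at which risk at most $\gamma$ is achievable. An empty alternative contributes no error, so $\rho^*\le2$.

### 1.2 Previous results

Write $v_M(w)=\sum_iw_i^2e^{-Mw_i}$. The best previous local bounds that we know of are those of Lam-Weil, Carpentier and Sriperumbudur [1], who improved an upper bound of Diakonikolas and Kane [2]. They concern $n=m=k$ and fixed $\gamma$. With $J=\min\{i:\pi_i\le1/k\}$, let
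$$U_u=\min_{I\ge J}\Big[\frac{\sqrt I}{k}\vee\sqrt{\frac Ik}\,v_{uk}(\pi)^{1/4}\vee\sum_{i\ge I}\pi_i\Big]\vee\frac{(\sum_{i\le J}\pi_i^{2/3})^{3/4}}{\sqrt k}\vee\frac1{\sqrt k}.$$
The lower bound stated in [1] is $U_u$, for any fixed $u>2$. The upper bound is $U_{1/2}$, with extra factors $\log k$ and $\sqrt{\log k}$ on the terms $\sqrt I/k$ and $1/\sqrt k$. Removing the logarithms and finding the local sample complexity are left open there.

The worst case over $\pi$ is understood. It was found by Chan, Diakonikolas, Valiant and Valiant [3] for equal sample sizes, in [4, 2] for unequal sizes, and by Diakonikolas, Gouleakis, Kane, Peebles and Price [5] for small $\gamma$.

For identity testing, where $q$ is known, local rates at fixed $\gamma$ are due to Valiant and Valiant [6]; see also [7, 8, 9]. Worst-case rates for small $\gamma$ are in [10, 11]. Dang, McKelvie, Valiant and Wang [12] obtain identity tests with asymptotically optimal error exponents by solving an optimization problem.

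### 1.3 New results

For a nonnegative vector $w$, write $|w|=\sum_iw_i$ and let $w_{(1)}\ge w_{(2)}\ge\cdots$ be its ordered entries. Let $w^-$ be $w$ with one largest entry deleted. Define
$$\omega(w)=\frac Lk+\sqrt{\frac{L|w|}k},\qquad A(w)=\min_{I\ge0}\Big\{\sum_{i>I}w_{(i)}+\frac{L^{1/4}}{\sqrt k}\Big(\sum_{i\le I}w_{(i)}^{2/3}\Big)^{3/4}\Big\},$$
$$B(w,v)=\min_{I\ge0}\Big\{\sum_{i>I}w_{(i)}+(Lv)^{1/4}\sqrt{I/k}\Big\},\qquad R(w,v)=\omega(w)+A(w)+B(w,v).$$
Let $\pi_i^\flat$ be $\pi_i$ rounded down to a power of two, with $0^\flat=0$, and set
$$v^*=\sum_i\pi_i^2\exp(-N\pi_i^\flat/2).$$
The rounding comes from the dyadic definition of $\mathbf P_\pi$, which lets an entry $\pi_i$ move down to $\pi_i^\flat/2$.

**Theorem 1 (sharp radius).** *Fix $\gamma_0<1$. For every $d\ge2$, every $\pi$, all $1\le n\le m$ and all $0<\gamma\le\gamma_0$,*
$$\rho^*(\pi;n,m,\gamma)\asymp\min\{1,R(\pi^-,v^*)\},$$
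*with constants depending only on $\gamma_0$. For $n>m$ the upper bound still holds, and the lower bound holds whenever $1-\pi_1\ge\min(1/2,L/m)$.*

The test for Theorem 1 uses $\pi$ only through the number $v^*$. The next test does not use $\pi$ at all.

**Theorem 2 (adaptation).** *For $\kappa\in(0,1]$ there is a test, depending only on $(n,m,\gamma,\kappa)$, with the following properties. Its type I error is at most $\gamma/2$ whenever $p=q$. Its type II error is at most $\gamma/2$ whenever*
$$\|p-q\|_1\ge C_\kappa\,R\big(q^-,v_{N/(1+\kappa)}(q)\big),$$
*where $C_\kappa$ depends only on $\kappa$.*

Theorem 1 and Lemma 2 below show that this test, given $1+\kappa$ times as many observations, attains $\rho^*(\pi;n,m,\gamma)$ up to a constant on all the classes covered by Theorem 1 simultaneously.

**Example: a polynomial improvement on both bounds of [1].** Fix $\gamma$ and let $n=m=k\to\infty$ along a sequence for which some power of two $a$ satisfies $ka=\frac14\log k+O(1)$. Put half the mass of $\pi$ on entries equal to $a$, and spread the other half evenly over $\lceil k^{3/2}\rceil$ entries. All the minima above are attained at $I\asymp k^{3/2}$. Moreover,
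$$v_{uk}(\pi)\asymp k^{-1-u/4}\log k+k^{-3/2},\qquad v^*\asymp v_k(\pi).$$
The bounds of [1] are therefore $k^{-1/8}\lesssim\rho^*\lesssim k^{-1/32}(\log k)^{1/4}$. Theorem 1 gives
$$\rho^*\asymp k^{-1/16}(\log k)^{1/4}.$$

Theorem 1 also corrects the term $1/\sqrt k$ of [1] near point masses. At a point mass, for fixed $\gamma$, the radius has order $1/k$.

**Corollary 3 (local sample complexity).** *Assume the hypotheses of Theorem 1 and let $0<\rho<1$. Delete from $\pi^-$ as many smallest entries as possible, subject to their total being at most $\rho$. Call the result $\pi^{[\rho]}$ and its length $I_\rho$. Put*
$$\mathsf S=\rho^{-2}\Big[L(\rho+1-\pi_1)+\sqrt L\,\|\pi^{[\rho]}\|_{2/3}+I_\rho\sqrt{Lv^*}\Big].$$
*If $k\ge\mathsf S$, then $\rho^*\lesssim\rho$. If $k<\mathsf S/4$, then $\rho^*\gtrsim\rho$.*

*Proof.* If $k\ge\mathsf S$, the choice $I=I_\rho$ gives $R(\pi^-,v^*)\le6\rho$. Conversely, if $R(\pi^-,v^*)\le\rho$, both minimizing indices are at least $I_\rho$. Each of the four terms of $\mathsf S$ is then at most $k$. ∎

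Here $\mathsf S$ depends on $N$ through $v^*$ and is nonincreasing in $N$. As in [6], the characterization allows a constant factor in $\rho$.

**Corollary 4 (identity testing at every confidence level).** *For $\gamma\le\gamma_0$, the minimax radius for testing $p=\pi$ from $k$ observations is of order $\min\{1,\omega(\pi^-)+A(\pi^-)\}$.*

**Methods and credit.** We Poissonize and condition on the pooled counts, as is classical. The exponent $2/3$ comes from [6], empirical weights appear in [1, 2], and related likelihood-based statistics appear in [12]. The observation that excess collisions create signal as well as noise is used in [5]. Our lower bound uses the random signs of Ingster and Paninski. It hides light cells among heavier ones as in [1, 3], and uses Kullback–Leibler divergence as in [5]. For symmetric polynomials in the analysis of permutation mixtures, see [13].

The two main new ingredients are a conditional likelihood ratio that calibrates itself from the pooled counts, and a lower bound that permutes the cells with pooled count two or three. We never split the sample, since this would change the constant in the exponential.

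## 2. Properties of the rate

For $\alpha\in\{0,2/3\}$, define the following $K$-functional, in the spirit of [8]:
$$x_i(t)=\min(w_i,t^{1-\alpha}w_i^\alpha),\qquad K_\alpha(w,u)=\inf_{t>0}\{|x(t)|+u/t\}.$$
We have $|x(t)|=\min_I\{\sum_{i>I}w_{(i)}+t^{1-\alpha}\sum_{i\le I}w_{(i)}^\alpha\}$. Minimizing first over $t$ gives
$$A(w)\le K_{2/3}(w,L/k^2)\le2A(w),\qquad B(w,v)\le K_0(w,\sqrt{Lv}/k)\le2B(w,v).$$
As a function of $u$, $K_\alpha$ is nonnegative, nondecreasing and concave, hence subadditive. Put $E_0(x)=\sum_ix_i^2$ and $E_{2/3}(x)=\sum_ix_i^4/w_i^2$. Throughout, $0/0=0$.

**Lemma 1.** *Let $w\ge0$ with $|w|\le1$.*

*(a) If $0\le x\le w$, then $|x|\le K_\alpha(w,E_\alpha(x))$.*

*(b) Let $u>0$. If $\sum w_i^2\le u$, then $K_\alpha(w,u)=|w|$. Otherwise some $t$ satisfies $E_\alpha(x(t))=u$, and for this $t$,*
$$u/t\le|x(t)|\le K_\alpha(w,u)\le2|x(t)|.$$

*(c) $B(w,L/k^2)\le2A(w)$. Consequently $R(w,C(v+L/k^2))\lesssim_C R(w,v)$.*

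*(d) If $|w|=1$ and $v\le1$, then $R(w^-,v)\lesssim R(w,v)\lesssim R(w^-,v)+\sqrt{L/k}$.*

*(e) If $M\ge k$ and $0<\eta\le1/2$, then $v_{(1-\eta)M}(w)\lesssim v_M(w)+\eta^2/k$.*

*Proof.* (a) Fix $t$. If $x_i>x_i(t)$, then $x_i>t^{1-\alpha}w_i^\alpha$, so the $i$th term of $E_\alpha(x)$ is at least $tx_i$. Hence $|x|\le|x(t)|+E_\alpha(x)/t$.

(b) The first claim follows from (a) with $x=w$ and from letting $t\to\infty$. In the second case, $t$ exists by continuity, and
$$u=E_\alpha(x(t))=\sum_ix_i(t)\min(w_i,t)\le t|x(t)|.$$
The remaining inequalities follow from (a) and the definition of $K_\alpha$.

(c) Use $K_0\le K_{2/3}$ and subadditivity.

(d) Deleting an entry does not increase $K_\alpha$. Restoring the largest entry increases each of $\omega$, $A$ and $B$ by at most $\sqrt{L/k}$.

(e) Terms with $\eta Mw_i\le1$ grow by a factor of at most $e$. For any other term, $y=Mw_i>1/\eta$, and the term is at most $(w_i/M)ye^{-y/2}\lesssim w_i\eta^2/k$. ∎

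**Lemma 2.** *(a) If $q\in\mathbf P_\pi$, then $v_N(q)\lesssim v^*$, and $R(q^-,v)\lesssim R(\pi^-,v)$ for all $v\le1$.*

*(b) Suppose a probability vector $q$ has the same support as $\pi$, and each positive $q_i$ lies in the level of $\pi_i$ or an adjacent level. Then every permutation of $q$ belongs to $\mathbf P_\pi$.*

*Proof.* Part (b) is immediate from the definition.

For (a), the constraint at $l+1$ gives $\#_l(q)\le\frac32\sum_{j=l-1}^{l+3}\#_j(\pi)$. Hence every $f\ge0$ with $f(0)=0$ satisfies
$$\sum_if(q_i)\le\tfrac{15}2\sum_i\sup\{f(x):\pi_i^\flat/2\le x\le16\pi_i^\flat\}.\tag{1}$$
The choice $f(x)=x^2e^{-Nx}$ gives $v_N(q)\lesssim v^*$. The choices $f(x)=x$ and $f(x)=\min(x,t^{1-\alpha}x^\alpha)$ give $R(q,v)\lesssim R(\pi,v)$. If $\pi_1\le7/8$, then $\sqrt{L/k}\lesssim\omega(\pi^-)$, and Lemma 1(d) finishes the proof.

Suppose $\pi_1>7/8$. The positive entries of $\pi^-$ then lie in levels $l\ge4$. By the constraint at $l=1$, at most one entry of $q$ lies in levels $l\le2$. Thus the positive entries of $q^-$ lie in levels $l\ge3$. For these levels the bound on $\#_l(q)$ does not involve $\pi_1$. So (1) holds with $q^-,\pi^-$ in place of $q,\pi$, which proves the claim. ∎

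## 3. Upper bounds

Implied constants in this section may depend on $\kappa$. Let $h(y)=\min(y,y^2)$ for $y\ge0$. This function is nondecreasing and satisfies $h(y)\ge y-1$. Also $ah(y)\le h(ay)\le a^2h(y)$ for $a\ge1$.

### 3.1 Two moment bounds

For integers $0\le x\le j$, define
$$W_{j,\epsilon}(x)=\frac12\sum_{\pm}\big(1\pm\epsilon(1-r)\big)^x(1\mp\epsilon r)^{j-x}.$$
This has mean one under $\mathrm{Bin}(j,r)$.

**Lemma 3.** *There are universal constants $0<\epsilon_*\le1/2$ and $0<c_0\le1\le C_0$ with the following property. If $j\ge2$, $0\le\epsilon\le\epsilon_*$ and $X\sim\mathrm{Bin}(j,r+g)$, then*
$$\mathbb E\,W_{j,\epsilon}(X)^{-1}\le\exp\{C_0h(\epsilon^2jr)-c_0h(\epsilon j|g|)\}.$$

*Proof.* Put $a=\epsilon j|g|$ and $b=\epsilon^2jr$. Write $S=X-jr=\sum_{s=1}^jU_s$, where the $U_s+r$ are independent Bernoulli$(r+g)$ variables. Then
$$W=\tfrac12\sum_\pm\prod_s(1\pm\epsilon U_s),\qquad U_s^2=r(1-r)+(1-2r)U_s.$$
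In particular, $\sum U_s^2\le jr+|S|$ and $\mathbb EU_s^2\le r+|g|$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
$$W\ge\tfrac12\exp(\epsilon|S|/2-b).\tag{2}$$
Use $|S|\ge\operatorname{sign}(g)S$, independence, and $e^y\le1+y+y^2$ for $|y|\le1$. This gives
$$\mathbb EW^{-1}\le2\exp\{b-a/2+(b+\epsilon a)/4\}\le2e^{2b-a/4}.$$
If $b\ge1$, the last expression is at most $e^{3b-a/4}$. If $b\le1$ and $a\ge24$, it is at most $e^{-a/8}$. The lemma holds in both cases.

Now let $b\le1$ and $a\le24$. The mean of $W$ is
$$\mu=\tfrac12[(1+\epsilon g)^j+(1-\epsilon g)^j]\ge1+a^2/4.$$
Expanding $W$ in orthogonal products of the variables $U_s-g$ gives
$$\operatorname{Var}W=\sum_{l=1}^j\binom jl(\epsilon^2\operatorname{Var}U_1)^l\,t_l^2,\qquad t_l=\tfrac12\big[(1+\epsilon g)^{j-l}+(-1)^l(1-\epsilon g)^{j-l}\big].$$
Here $|t_1|\le\sinh a$ and $|t_l|\le e^a$. Also $j\epsilon^2\operatorname{Var}U_1\le b+\epsilon a\le13$. Therefore
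$$\operatorname{Var}W\lesssim(b+\epsilon a)a^2+(b+\epsilon a)^2\lesssim ab+b^2+\epsilon a^2.$$
By (2), $W\ge1/(2e)$, so
$$\mathbb EW^{-1}=\frac1\mu+\mathbb E\frac{(W-\mu)^2}{\mu^2W}\le1-\frac{a^2}{580}+C(ab+b^2+\epsilon a^2).$$
For small $\epsilon_*$, Young's inequality bounds this by $1-ca^2+C'b^2$. Finally, $a^2\ge h(a)$ and $b^2=h(b)$. ∎

**Lemma 4.** *Let $F:[1,\infty)\to[0,1]$ be nonincreasing, with $xF(x)$ nondecreasing. For $T\sim\mathrm{Poi}(\nu)$, put*
$$Z=\mathbf 1_{\{T\ge2\}}h(TF(T)),\qquad z=h(\nu F(\nu\vee1)).$$
*Then, with universal positive constants,*
$$\mathbb Ee^Z\le e^{Cz},\qquad\mathbb Ee^{-Z}\le e^{-cz}.\tag{3}$$

*Proof.* Put $\bar\nu=\nu\vee1$ and $y=\bar\nu F(\bar\nu)\le\bar\nu$. Then $z=(\nu\wedge1)^2h(y)$. For $T\ge1$, the monotonicity assumptions give
$$y\min(1,T/\bar\nu)\le TF(T)\le y\max(1,T/\bar\nu).$$

For the first inequality in (3), suppose $y\le1$. Since $e^Z-1\le Ze^Z$,
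$$\mathbb Ee^Z-1\le y^2\,\mathbb E\big[(1+T/\bar\nu)^2e^{1+T/\bar\nu}\mathbf 1_{\{T\ge2\}}\big]\lesssim y^2(\nu\wedge1)^2=z.$$
If $y>1$, then $\bar\nu=\nu$ and $z=y$, and $\mathbb Ee^Z\le e^y\,\mathbb Ee^{yT/\nu}\le e^{3y}$.

For the second inequality, suppose $y\le7$. The event $T\ge\max(2,\nu/2)$ has probability $\gtrsim(\nu\wedge1)^2$. This follows directly for $\nu\le4$, and from Cantelli's inequality for $\nu>4$. On this event $Z\ge h(y)/4$, so $\mathbb Ee^{-Z}\le1-cz$.

If $y>7$, then $Z\ge y\min(1,T/\nu)-1$ for every $T$. Hence
$$\mathbb Ee^{-Z}\le e\,(e^{-y}+\mathbb Ee^{-yT/\nu})\le2e^{1-y/2}\le e^{-y/4}.\qquad∎$$

By convexity, (3) also holds for any $[0,1]$-valued $Z$, with $z=\mathbb EZ$.

### 3.2 A self-calibrating conditional test

If $k<32L$, then $R\ge1/32$ and both upper bounds are trivial. So assume $k\ge32L$, and put $\eta=\sqrt{8L/k}\le1/2$.

Draw independent Poisson sample sizes with means $(1-\eta)n$ and $(1-\eta)m$. Accept $H_0$ if either exceeds the available sample size. This has probability at most $2e^{-\eta^2k/2}=2e^{-4L}$. We add this amount to the type II error at the end, and work in the Poisson experiment.

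A *table* is a finite family of independent cells. Cell $i$ holds two independent Poisson counts with means $(1-\eta)np_i$ and $(1-\eta)mq_i$. In a table we require only $|p|,|q|\le1$. Cells with $p_i=q_i=0$ play no role.

Let $T_i\sim\mathrm{Poi}(\nu_i)$ be the total count in cell $i$, and let $X_i$ be its count from the sample of size $k$ (the first sample if $n=m$). Given the totals, the $X_i$ are independent $\mathrm{Bin}(T_i,r+g_i)$ variables, where
$$\nu_i|g_i|=(1-\eta)k(1-r)|p_i-q_i|\ge k|p_i-q_i|/4.\tag{4}$$
Call a cell *regular* if $|p_i-q_i|\le\kappa\min(p_i,q_i)$. Regular cells satisfy
$$(1-\eta)Nq_i/(1+\kappa)\le\nu_i\le2Nq_i.\tag{5}$$
Irregular cells satisfy
$$|g_i|\ge\frac r2\cdot\frac{|p_i-q_i|}{\max(p_i,q_i)}\ge\frac{\kappa r}4.\tag{6}$$

We use three *shapes*:
$$f_0(x)=1,\qquad f_1(x)=x^{-1/3},\qquad f_2(x)=\mathbf 1_{\{x=2\}}.$$
Let $\epsilon_0=\min\{\epsilon_*,\kappa c_0/(16C_0)\}$. For a shape $f$, put $\epsilon_s(x)=\epsilon_0\min\{1,sf(x)\}$, defined at $s=\infty$ by its limit. Define the *cost* and the *gain* by
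$$\mathcal C(s)=\sum_{i:T_i\ge2}h\big(rT_i\epsilon_s(T_i)^2\big),\qquad\mathcal G(s)=\sum_{i:T_i\ge2}h\big(|g_i|T_i\epsilon_s(T_i)\big).$$
Both are continuous and nondecreasing in $s$. The cost is observable.

Let $\hat s=\sup\{s\ge0:\mathcal C(s)\le C_1L\}$, where $C_1\ge8$ is chosen below. The **test of shape $f$** rejects when
$$\prod_{i:T_i\ge2}W_{T_i,\epsilon_{\hat s}(T_i)}(X_i)\ge e^{4L}.$$
If $p=q$, this product has mean one given the totals. The conditional type I error is therefore at most $e^{-4L}$.

Each summand of the cost and of the gain satisfies (3). Denote the corresponding values of $z$ by $\mathsf c_i(s)$ and $\mathsf g_i(s)$. For $f_0$ and $f_1$, Lemma 4 gives
$$\mathsf c_i(s)=h\big(r\nu_i\epsilon_s(\nu_i\vee1)^2\big),\qquad\mathsf g_i(s)=h\big(|g_i|\nu_i\epsilon_s(\nu_i\vee1)\big).$$
For $f_2$ the summands lie in $[0,1]$, so we may take
$$\mathsf c_i(s)=4r^2\epsilon_s(2)^4\,\mathbb P(T_i=2),\qquad\mathsf g_i(s)=2e^{-\nu_i}\big(\nu_ig_i\epsilon_s(2)\big)^2.$$

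**Lemma 5.** *Suppose the test of shape $f$ accepts with probability greater than $3e^{-4L}$. If a deterministic $s$ satisfies $\sum_{i\text{ regular}}\mathsf c_i(s)\le L$, then $\sum_i\mathsf g_i(s)\lesssim L$.*

*Proof.* By (3) and Markov's inequality, we can fix $C_1\ge8$ so that the regular cells contribute at most $C_1L/2$ to $\mathcal C(s)$, except with probability $e^{-4L}$.

Suppose $\sum_i\mathsf g_i(s)\ge C_2L$, with $C_2$ sufficiently large. By (3) again, $c_0\mathcal G(s)\ge2C_0C_1L$, except with probability $e^{-4L}$. When both good events hold, we claim that
$$c_0\mathcal G(\hat s)\ge2C_0C_1L.$$
If $\hat s\ge s$, this follows from monotonicity. If $\hat s<s$, then $\mathcal C(\hat s)=C_1L$, and at least half of this cost comes from irregular cells. By (6), the gain of such a cell is at least $\kappa/(4\epsilon_0)\ge4C_0/c_0$ times its cost. This proves the claim.

Condition on such totals. Since $\mathcal C(\hat s)\le C_1L$, Lemma 3 and Markov's inequality bound the acceptance probability by
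$$\exp\{4L+C_0\mathcal C(\hat s)-c_0\mathcal G(\hat s)\}\le e^{(4-C_0C_1)L}\le e^{-4L}.$$
So the test accepts with probability at most $3e^{-4L}$, a contradiction. ∎

**Lemma 6.** *Suppose that on a given table each of the three tests accepts with probability greater than $3e^{-4L}$.*

*(a) We have $\max_i|p_i-q_i|\lesssim\omega(q)$.*

*(b) If $\bar v\ge L/k^2$ and $\sum_{i\text{ regular}}\mathbb P(T_i=2)\le N^2\bar v$, then $\sum_i(q_i-p_i)_+\lesssim R(q,\bar v)$.*

*Proof.* Put $z_i=(q_i-p_i)_+\le q_i$. Note that $\nu_i\le Nq_i$ whenever $z_i>0$.

*Shape $f_0$.* Take $s_0=\min\{1,\sqrt{L/(k|q|)}\}$, so that $L/(ks_0)\le\omega(q)$. By (5), the sum of the $\mathsf c_i(s_0)$ over regular cells is at most $2k|q|\epsilon_0^2s_0^2\le L$. Lemma 5 and (4) give
$$\sum_ih(ks_0|p_i-q_i|)\lesssim L.\tag{7}$$
This proves (a).

*Shape $f_1$.* Put $u=L/k^2$. If $\sum q_i^2\le u$, then $|z|\le|q|\le2A(q)$ by Lemma 1(b), and we are done.

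Otherwise, take $t$ and $x=x(t)$ from Lemma 1(b), with $\alpha=2/3$ and $w=q$. Let $s=(Nt)^{1/3}$. For a regular cell, (5) gives
$$\mathsf c_i(s)\le\epsilon_0^4(r\nu_i)^2\min\{1,(Nt/\nu_i)^{4/3}\}\le4\epsilon_0^4k^2x_i^4/q_i^2.$$
These terms sum to at most $L$, so Lemma 5 applies.

Let $H=\{i:z_i>0,\ q_i>\max(t,1/N)\}$. For $i\in H$ we have $\epsilon_s(\nu_i\vee1)\ge\epsilon_0(t/q_i)^{1/3}$. Put $b_i=\max\{s_0,(t/q_i)^{1/3}\}$. Then Lemma 5, (4) and (7) yield
$$\sum_{i\in H}h(kb_iz_i)\lesssim L.$$
Let $i\in H$. If $kb_iz_i\ge1$, then $z_i\le h(kb_iz_i)/(ks_0)$. If $kb_iz_i<1$, then $b_i^2\ge t/x_i$ gives
$$z_i\le x_i+z_i^2/x_i\le x_i+h(kb_iz_i)/(k^2t).$$
Cells with $q_i\le t$ satisfy $z_i\le x_i$. Summing, and using Lemma 1(b),
$$\sum_{i:q_i>1/N}z_i\lesssim\frac L{ks_0}+|x|+\frac ut\lesssim\omega(q)+A(q).$$

*Shape $f_2$.* Take $s=(L/(k^2\bar v))^{1/4}\le1$. The sum of the $\mathsf c_i(s)$ over regular cells is at most $4\epsilon_0^4s^4k^2\bar v\le L$. If $q_i\le1/N$ and $z_i>0$, then $\nu_i\le1$, so $\mathsf g_i(s)\gtrsim s^2k^2z_i^2$ by (4). Lemma 5 gives
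$$\sum_{i:q_i\le1/N}z_i^2\lesssim\sqrt{L\bar v}/k.$$
By Lemma 1(a), $\sum_{i:q_i\le1/N}z_i\lesssim B(q,\bar v)$. ∎

### 3.3 Proof of the upper bounds

Return to probability vectors $p,q$. Let $\hat\imath$ be the first cell with the largest total. Run the three tests on each of the following:

1. the full table;
2. the table with cell $\hat\imath$ deleted;
3. the one-cell table obtained by merging all cells other than $\hat\imath$.

Let $\varphi$ reject if any of these nine tests rejects. The choice of tables depends only on the totals, so $\varphi$ has type I error at most $9e^{-4L}$.

**Lemma 7.** *Suppose $v\le1$ and $\sum_{i\text{ regular}}\mathbb P(T_i=2)\lesssim N^2(v+L/k^2)$. If $\varphi$ accepts with probability greater than $4e^{-4L}$, then $\|p-q\|_1\lesssim R(q^-,v)$.*

*Proof.* Label the cells so that $q_1$ is largest, and write $R=R(q^-,v)$. Lemma 6(b) on the full table and Lemma 1(c,d) give
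$$\|p-q\|_1=2\sum_i(q_i-p_i)_+\lesssim R+\sqrt{L/k}.$$
If $q_1\le7/8$, then $\sqrt{L/k}\lesssim R$ and we are done. If $q_1>7/8$ and $p_1<3/4$, the display gives $1\lesssim R+\sqrt R$. Hence $R\gtrsim1$, and we are done again.

In the remaining case $p_1,q_1\ge3/4$. With $T'=\sum_{i\ge2}T_i$,
$$\mathbb P(\hat\imath\ne1)\le\mathbb E\,2^{T'-T_1}\le e^{-(1-\eta)N/8}\le e^{-4L}.$$
So Lemma 6 applies to the two fixed tables obtained by setting $\hat\imath=1$. Part (b) gives $\sum_{i\ge2}(q_i-p_i)_+\lesssim R$. Part (a), for the merged cell, gives $|p_1-q_1|\lesssim\omega(q^-)$. ∎

**Proof of Theorem 2.** By (5) and Lemma 1(e), Lemma 7 applies with $v=v_{N/(1+\kappa)}(q)$. Including Poissonization, the type I and type II errors are at most $9e^{-4L}$ and $6e^{-4L}$. Both are below $\gamma/2$, since $e^{-4L}\le\gamma/54$. ∎

**Proof of the upper bound in Theorem 1.** Take $\kappa=1$, and put
$$\Phi=\#\{i:T_i=2\},\qquad V=N^2(v^*+L/k^2)\ge L.$$
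Under $H_0$, Lemmas 1(e) and 2(a) give $\mathbb E\Phi\le C_3V$ for a universal $C_3$. Reject if $\varphi$ rejects or if $\Phi>(2C_3+4)V$.

Since $\Phi$ is a sum of independent indicators, $\mathbb Ee^\Phi\le e^{2\mathbb E\Phi}$ and $\mathbb Ee^{-\Phi}\le e^{-\mathbb E\Phi/2}$. The extra rule therefore adds at most $e^{-4L}$ to the type I error.

Under an alternative with $\mathbb E\Phi\ge(4C_3+16)V$, the extra rule rejects with probability at least $1-e^{-4L}$. Under any other alternative, Lemma 7 applies with $v=v^*$, and $R(q^-,v^*)\lesssim R(\pi^-,v^*)$ by Lemma 2(a). Hence the risk at separation $CR(\pi^-,v^*)$ is at most $16e^{-4L}\le\gamma$. ∎

## 4. The lower bound

Constants in this section may depend on $\gamma_0$. Write $\beta=1-\pi_1$ and $\omega=\omega(\pi^-)$.

We use the Bretagnolle–Huber inequality $\mathrm{TV}\le\sqrt{1-e^{-\mathrm{KL}}}$ [14], where total variation takes values in $[0,1]$. Fix $0<c_*\le1/2$ and $C_*\ge1$ such that
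$$1-\sqrt{1-e^{-c_*L}}>\gamma+4e^{-C_*L}\qquad\text{for all }\gamma\le\gamma_0.\tag{8}$$
For $L\ge6$, (8) follows from $\frac12e^{-L/2}>7e^{-L}$. For $L\le6$, take $C_*$ large and then $c_*$ small.

### Step 1. The term $\omega$

Suppose first that $\beta\ge\min(1/2,L/k)$. There is a set $S$ for which $\beta'=\pi(S)(1-\pi(S))$ lies in $[2\beta/9,\beta]$. Indeed, take $S=\{1\}$ if $\pi_1\ge1/3$, and otherwise take a set with mass in $[1/3,2/3]$. Put
$$\pi'_i=\pi_i\big(1+a(\mathbf 1_S(i)-\pi(S))\big),\qquad a=c_*\min\{1,\sqrt{L/(k\beta)}\}.$$
Then $\pi'\in\mathbf P_\pi$ by Lemma 2(b), and $k\,\mathrm{KL}(\pi'\|\pi)\le ka^2\beta'\le c_*L$. Also $\|\pi'-\pi\|_1=2a\beta'\gtrsim\min(1,\omega)$. Compare the null $(\pi,\pi)$ with the alternative in which the smaller sample is drawn from $\pi'$.

If $\beta<\min(1/2,L/k)$, the hypotheses of Theorem 1 give $n\le m$, and $\omega\le2L/n$. Take $q=\pi$ and $p=(1-a)\pi+a\delta_2$, where $\delta_2$ is the point mass at $2$ and $a=\frac12c_*\min(1,L/n)$. Then $\|p-q\|_1\ge a$ and $n\,\mathrm{KL}(\pi\|p)\le2na\le c_*L$.

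In both cases, (8) gives
$$\rho^*\gtrsim\min(1,\omega).\tag{9}$$

### Step 2. Mixtures that preserve the law of the totals

Steps 3 and 4 each supply a probability vector $\tilde\pi\in\mathbf P_\pi$ and a vector $0\le x\le\tilde\pi$. They satisfy $\|x\|_2\le C\omega$ with a universal $C$.

Let $\xi_i$ be independent uniform signs, and put $\zeta=\sum_i\xi_ix_i$. By Chebyshev's inequality, we can fix $C_G$ so that the event $G=\{|\zeta|\le C_G\omega\}$ has probability at least $e^{-c_*/4}$. In this section, set
$$\eta=\max(2C_G,3\sqrt{C_*})\sqrt{L/k}.$$
If $\eta>1/10$, then (9) already proves the theorem. So assume $\eta\le1/10$. Then $\rho^*\gtrsim\omega$, and $|\zeta|\le\eta$ on $G$.

Let $\lambda=r/(1-r)\le1$. For a small constant $0<\epsilon\le1/4$, define
$$P_i=\tilde\pi_i+\epsilon\xi_ix_i,\qquad Q_i=\tilde\pi_i-\lambda\epsilon\xi_ix_i.$$
On $G$, both $|P|$ and $|Q|$ lie in $[1-\eta/4,1+\eta/4]$, and
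$$\Big\|\frac P{|P|}-\frac Q{|Q|}\Big\|_1=\frac{\epsilon(1+\lambda)}{|P||Q|}\sum_i|\xi_ix_i-\zeta\tilde\pi_i|\ge\frac\epsilon2(|x|-C_G\omega).\tag{10}$$

Under the null prior, both distributions equal $\tilde\pi$. Under the alternative prior, condition $\xi$ on $G$, and assign $P/|P|$ to the smaller sample and $Q/|Q|$ to the larger one. Under both priors, relabel the cells by a uniformly random permutation. We check membership in $\mathbf P_\pi$ in each application.

Consider independent Poisson counts with means $(1+\eta)kP_i$ and $(1+\eta)(N-k)Q_i$, where $P=Q=\tilde\pi$ under the null. Given their sizes, these are the counts of samples from the normalized distributions. Each sample falls short of its required size with probability at most $e^{-\eta^2k/9}\le e^{-C_*L}$. So any test for the original problem can be run on these counts with additional risk at most $4e^{-C_*L}$. By (8), it suffices to bound the divergence between the two Poisson mixtures by $c_*L$.

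Before relabeling, the totals $T_i$ are independent Poisson variables with means $\nu_i=(1+\eta)N\tilde\pi_i$, whatever the signs. Given the totals and the signs, the counts $X_i$ of the smaller sample are independent, with
$$X_i\sim\mathrm{Bin}\big(T_i,\ r(1+\epsilon\xi_ix_i/\tilde\pi_i)\big).$$

Given $T$, let $\tau$ be uniform on some group of permutations that preserve $T$. Replacing $X$ by $X\circ\tau$ does not change the law of the uniformly relabeled data. By data processing, it suffices to bound the divergence for $(T,X\circ\tau)$.

Let $\Lambda$ be the likelihood ratio of $X\circ\tau$ given $T$, computed *without* conditioning on $G$. Under $\mathrm{Bin}(j,r)$, the likelihood ratios of $\mathrm{Bin}(j,r+g)$ and $\mathrm{Bin}(j,r+g')$ have inner product $\big(1+\frac{gg'}{r(1-r)}\big)^j$. Averaging over signs therefore gives
$$\mathbb E_0[\Lambda^2\mid T]=\mathbb E_\tau\prod_i\psi_{T_i}(\theta_i\theta_{\tau(i)}),\tag{11}$$
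where
$$\theta_i=\lambda\epsilon^2x_i^2/\tilde\pi_i^2\le\epsilon^2,\qquad\psi_j(y)=\tfrac12\big[(1+\sqrt y)^j+(1-\sqrt y)^j\big].$$
We will use the elementary facts
$$\psi_j(y)=1+\tbinom j2y\ \ \text{for }j\le3,\qquad\psi_j(y)\le e^{j(j-1)y},\qquad\theta_i\nu_i\le3\epsilon^2kx_i^2/\tilde\pi_i.\tag{12}$$
For $j\ge2$, the middle bound follows from $\psi_j(y)\le\cosh(j\sqrt y)$.

After conditioning on $G$, the likelihood ratio is at most $\Lambda/\mathbb P(G)$. By the chain rule and Jensen's inequality, the divergence is at most $c_*/2+\mathcal K$, where
$$\mathcal K=\mathbb E\log\mathbb E_0[\Lambda^2\mid T].$$

Suppose that the priors are supported in $\mathbf P_\pi$ and that $\mathcal K\lesssim\epsilon^4L$, with a constant independent of $\epsilon$. Choosing $\epsilon$ small and using (8) and (10), we get $\rho^*\ge\frac\epsilon2(|x|-C_G\omega)$. Since also $\rho^*\gtrsim\omega$, it follows that
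$$\rho^*\gtrsim|x|.\tag{13}$$

### Step 3. The term $A$

Take $\tilde\pi=\pi$. Lemma 1(b), applied to $\pi^-$, gives a vector $0\le x\le\pi$ with
$$x_1=0,\qquad\sum_ix_i^4/\pi_i^2\le L/k^2,\qquad|x|\ge A(\pi^-)/2.$$
By Cauchy–Schwarz, $\|x\|_2^2\le\beta\sqrt L/k\le\omega^2$. Every entry of $P/|P|$ and $Q/|Q|$ is within a factor of two of the corresponding entry of $\pi$, so Lemma 2(b) applies.

Take $\tau$ to be the identity. By (11) and (12),
$$\mathcal K\le\sum_i\theta_i^2\,\mathbb E[T_i(T_i-1)]=\sum_i\theta_i^2\nu_i^2\le9\epsilon^4L.$$
Thus (13) gives $\rho^*\gtrsim A(\pi^-)$.

### Step 4. The term $B$

By Lemma 1(c) and Step 3, we may assume
$$v^*\ge C_4L/k^2,\tag{14}$$
where $C_4$ is a sufficiently large constant.

**The base distribution.** In each level $l$ with $2^{-l}>2/N$, pair up the entries other than $\pi_1$, leaving at most one of them unpaired. In each pair, lower one entry to $(1+\eta)2^{-l-1}$ and give the freed mass to its partner. Call the result $\tilde\pi$.

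All modified entries exceed $1/N$, and a raised entry lies in $[2^{-l},3.5\cdot2^{-l}]$. Hence $\tilde\pi\in\mathbf P_\pi$ by Lemma 2(b).

Write $\phi_j=\sum_i\mathbb P(T_i=j)$. We claim that
$$\phi_2\gtrsim N^2v^*.\tag{15}$$
To prove this, split the sum defining $v^*$ into three parts.

- Entries in levels with $2^{-l}\le2/N$ are unmodified and have $\nu_i\le5$. They contribute $O(\phi_2/N^2)$.
- Each remaining level has at most two entries outside the pairs. Together these contribute $O\big(\sum_l4^{-l}\exp(-N2^{-l-1})\big)=O(N^{-2})$.
- Let the vector $a$ list the number $2^{-l-1}$ once for each pair in level $l$. The pairs contribute at most $32v_N(a)$. Put $M=(1+\eta)^2N$, so that $N\ge(1-2\eta)M$. Lemma 1(e) gives $v_N(a)\lesssim v_M(a)+L/k^2$. The totals of the lowered cells have means $Ma_i$, so $v_M(a)\le2\phi_2/N^2$.

Thus $v^*\lesssim\phi_2/N^2+L/k^2$, and (14) gives (15).

**The perturbation.** Put $u=\sqrt{Lv^*}/k$ and $D(t)=\sum_{i\ge2}\min(\pi_i,t)^2$. Since $\pi_i^\flat\ge\pi_i/2$,
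$$v^*\lesssim\sum_i\min(\pi_i,1/N)^2\le D(1/N)+N^{-2}.\tag{16}$$
For large $C_4$, (14) and (16) imply $v^*\lesssim D(1/N)$ and $u\le v^*/\sqrt{C_4}<D(1/N)$. So there is $t<1/N$ with $D(t)=u$. Since $D(t)\ge(Nt)^2D(1/N)$,
$$(Nt)^2u\lesssim u^2/v^*=L/k^2.\tag{17}$$

Set $x_1=x_1'=0$, and for $i\ge2$ put
$$x_i=\min(\pi_i,t)\mathbf 1_{\{\pi_i\le1/N\}},\qquad x_i'=t\,\mathbf 1_{\{\pi_i>1/N\}}.$$
By (17), $\sum_i(x_i')^4/\pi_i^2\le(Nt)^2u\lesssim L/k^2$. Lemma 1(a,b) now gives
$$B(\pi^-,v^*)\le2(|x|+|x'|)\lesssim|x|+A(\pi^-).\tag{18}$$

We apply Step 2 to $x$. By (16), $\|x\|_2^2\le u\lesssim\sqrt L(\beta+1/N)/k\le\omega^2$, with a universal constant.

The modified entries have $x_i=0$. After division by a number in $[1-\eta/4,1+\eta/4]$, those from level $l$ remain in $[2^{-l-1},2^{-l+2})$. All other entries change by a factor of at most two. So the priors are supported in $\mathbf P_\pi$, by Lemma 2(b).

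**The divergence.** Let $\tau$ permute $J_2=\{i:T_i=2\}$ and $J_3=\{i:T_i=3\}$ uniformly and independently, and fix all other cells.

For a nonempty set $J$, let $e_l$ be the elementary symmetric polynomials of $(\theta_i)_{i\in J}$, and let $\bar\theta$ be the mean of these numbers. Maclaurin's inequality states that $e_l\le\binom{|J|}l\bar\theta^{\,l}$. Hence, for $c\ge0$ and a uniform permutation $\tau$ of $J$,
$$\mathbb E_\tau\prod_{i\in J}(1+c\,\theta_i\theta_{\tau(i)})=\sum_l\frac{c^le_l^2}{\binom{|J|}l}\le(1+c\bar\theta^2)^{|J|}\le\exp\Big\{\frac{c(\sum_{i\in J}\theta_i)^2}{|J|}\Big\}.$$
Comparison with the fourth factorial moment gives $\mathbb E[T_i(T_i-1)\mathbf 1_{\{T_i\ge4\}}]\le\nu_i^4$. So (11) and (12) yield
$$\mathcal K\le3\sum_{j=2}^3\mathbb E\frac{(\sum_{i\in J_j}\theta_i)^2}{|J_j|}+\sum_i\theta_i^2\nu_i^4.\tag{19}$$
By (12), $\theta_i\nu_i^2\lesssim\epsilon^2kNx_i^2$. Together with (17), this gives
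$$\sum_i\theta_i^2\nu_i^4\lesssim\epsilon^4k^2(Nt)^2u\lesssim\epsilon^4L.$$

For the other terms, put $\sigma_j=\sum_i\theta_i\mathbb P(T_i=j)$. Fix indices $i,i'$, possibly equal, and let $Y=|J_j\setminus\{i,i'\}|$. This is a sum of independent indicators, independent of $(T_i,T_{i'})$, with mean at least $\phi_j-2$. Therefore
$$\mathbb E\frac1{1+Y}=\int_0^1\mathbb E(1-s)^Y\,ds\le\int_0^1e^{-s\mathbb EY}ds\le\min\Big(1,\frac1{\mathbb EY}\Big)\le\frac3{\phi_j}.$$
Expanding the square and separating the diagonal terms gives
$$\mathbb E\frac{(\sum_{i\in J_j}\theta_i)^2}{|J_j|}\le3\max_i\theta_i^2+\frac{3\sigma_j^2}{\phi_j}\le3\epsilon^4+\frac{3\sigma_j^2}{\phi_j}.$$

For $j=2$, we have $\sigma_2\le\sum_i\theta_i\nu_i^2\lesssim\epsilon^2kNu$. By (15),
$$\sigma_2^2/\phi_2\lesssim\epsilon^4k^2u^2/v^*=\epsilon^4L.$$

For $j=3$, use $\mathbb P(T_i=3)=\nu_i\mathbb P(T_i=2)/3$. Since $\nu_i\le3$ wherever $\theta_i>0$, we get $\sigma_3\le\sigma_2$.

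On the support of $\pi$, the sequences $(\theta_i)$ and $(\nu_i)$ are oppositely ordered. Indeed, $x_i/\tilde\pi_i=\min(1,t/\pi_i)$ for $i\ge2$ with $0<\pi_i\le1/N$. All other positive entries of $\tilde\pi$ are at least as large as these and have $x_i=0$. Chebyshev's sum inequality, with weights $\mathbb P(T_i=2)$, therefore gives $\sigma_3/\phi_3\le\sigma_2/\phi_2$. Hence $\sigma_3^2/\phi_3\le\sigma_2^2/\phi_2$.

Substituting into (19) gives $\mathcal K\lesssim\epsilon^4L$. By (13), (18) and Step 3, $\rho^*\gtrsim B(\pi^-,v^*)$. Together with Steps 1 and 3, this completes the proof of Theorem 1. ∎

### Proof of Corollary 4

For the upper bound, simulate $m$ observations from $q=\pi$ and apply Theorem 2 with $\kappa=1$. As $m\to\infty$, we have $v_{N/2}(\pi)\to0$, so the term $B$ tends to zero.

For the lower bound, use Steps 1–3 with $n=m=k$ and discard the second sample. In Step 3 the permutation $\tau$ is the identity, so the relabeling can be omitted and the null is exactly $p=\pi$. The required separation holds because, on $G$,
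$$\Big\|\frac P{|P|}-\pi\Big\|_1=\frac\epsilon{|P|}\sum_i|\xi_ix_i-\zeta\pi_i|\ge\frac\epsilon2(|x|-C_G\omega).\qquad∎$$

## References

1. J. Lam-Weil, A. Carpentier, B. K. Sriperumbudur. Local minimax rates for closeness testing of discrete distributions. *Bernoulli* 28 (2022), 1179–1197. Statements are quoted from arXiv:1902.01219.
2. I. Diakonikolas, D. M. Kane. A new approach for testing properties of discrete distributions. *FOCS* 2016.
3. S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. *SODA* 2014.
4. B. Bhattacharya, G. Valiant. Testing closeness with unequal sized samples. *NeurIPS* 2015.
5. I. Diakonikolas, T. Gouleakis, D. M. Kane, J. Peebles, E. Price. Optimal testing of discrete distributions with high probability. *STOC* 2021.
6. G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.* 46 (2017).
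7. S. Balakrishnan, L. Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.* 47 (2019), 1893–1927.
8. E. Blais, C. Canonne, T. Gur. Distribution testing lower bounds via reductions from communication complexity. *ACM Trans. Comput. Theory* 11 (2019).
9. J. Chhor, A. Carpentier. Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials. *Math. Stat. Learn.* 5 (2022), 1–54.
10. I. Diakonikolas, T. Gouleakis, J. Peebles, E. Price. Sample-optimal identity testing with high probability. *ICALP* 2018.
11. I. Kim. High-confidence minimax testing with prescribed errors. arXiv:2606.31593.
12. T. Dang, W. McKelvie, P. Valiant, H. Wang. Improving Pearson's chi-squared test: hypothesis testing of distributions – optimally. arXiv:2310.09408.
13. Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
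14. J. Bretagnolle, C. Huber. Estimation des densités: risque minimax. *Z. Wahrsch. Verw. Gebiete* 47 (1979), 119–137.
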